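\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Div}{\operatorname{Div}}

\title{Radiation damping suppresses the Fermi acceleration\\ of a chaotic oscillator in a monochromatic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small A particle on a manifold with Anosov geodesic flow is coupled, with arbitrary strength, to a massless or massive scalar field that carries a monochromatic wave. We prove that almost no solution has energy tending to infinity. A typical fast particle cools according to an explicit law. The probability of first reaching a large energy $H$ is $e^{-H/\Theta+o(H)}$, where the temperature $\Theta$ depends neither on the oscillator nor on the coupling constant. Escaping solutions nevertheless exist and have full Hausdorff dimension.}

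\section{Setting the problem and results}

We study the Hamiltonian
\begin{equation}\label{ham}
\frac12|p|^2+V(q)+\epsilon k(q)\langle\rho,u\rangle+\frac12\int\left(u_t^2+|\nabla u|^2+m^2u^2\right)d^3{\bf x}.
\end{equation}
Here $q$ belongs to a closed connected Riemannian manifold $M$ of dimension $d\ge2$. The functions $V$ and $k$ are smooth, and $k$ is not constant. The form factor $\rho\in L^2(\R^3)$ is real, non-zero and compactly supported, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. The mass $m\ge0$ and the coupling constant $\epsilon\ne0$ are arbitrary and fixed. The equations of motion are
\begin{equation}\label{motion}
u_{tt}-\Delta u+m^2u=-\epsilon k(q)\rho,\qquad \nabla_t\dot q=-\nabla V-Q\nabla k,\qquad Q=\epsilon\langle\rho,u\rangle .
\end{equation}
Fix an incident wave, that is, a free field $u_0$ with
\[
\langle\rho,u_0(t)\rangle=A\sin\omega t,\qquad\omega>0.
\]
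An example is a multiple of $\sin(\omega t)\cos({\bf k}\cdot{\bf x})$ with $\omega^2=|{\bf k}|^2+m^2$. We consider solutions for which $u-u_0$ has finite energy. The phase space is $TM\times\HH$, where $\HH$ is the Hilbert space of finite-energy Cauchy data.

Put $\Omega=\sqrt{m^2-\Delta}$ and $G(t)=\langle\rho,\Omega^{-1}\sin(t\Omega)\rho\rangle$. The functions $G$ and $G'$ are bounded and continuous, $G(0)=0$, and $G'(0)=\|\rho\|^2$. Both are integrable. For $m=0$ they vanish at large $t$ by the Huygens principle, and for $m>0$ they are $O(t^{-3/2})$ by the Bessel function formula for the fundamental solution. Let $\bar k$ be the mean of $k$ over $M$, and let $f=k-\bar k$. Solving for the field gives
\begin{equation}\label{memory}
Q(t)=b(t)-\epsilon^2\int_0^tG(t-t')f(q(t'))\,dt',
\end{equation}
\begin{equation}\label{forcing}
b(t)=\epsilon A\sin\omega t+\epsilon\langle\rho,u_1(t)\rangle-\epsilon^2\bar k\int_0^tG(t')\,dt' .
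\end{equation}
Here $u_1$ is the free field with the initial data of $u-u_0$. By the Riemann--Lebesgue lemma, $\langle\rho,u_1(t)\rangle$ and its derivative tend to zero. Thus $Q$ and $\dot Q$ are bounded. Solutions are global, and the time-$t$ maps $\Phi_t$ are smooth diffeomorphisms of $TM\times\HH$. We measure the energy of the oscillator by
\[
E=\tfrac12|\dot q|^2+V(q)\qquad\text{or by}\qquad h=E+Qf(q).
\]
The two differ by a bounded amount, and $\dot h=\dot Qf(q)$.

When $u_0=0$, systems of this kind relax by radiating their energy \cite{KSK,Tr}. The problem with an incident wave was posed by Turaev, Warner and Zelik \cite{TWZ}, for $m=0$, the indicator function $\rho$ of a ball, and a planar billiard-like oscillator. They showed that special solutions reach any prescribed energy if $\epsilon$ is small enough in terms of that energy. Their mechanism is the one behind Mather's acceleration theorem \cite{BT,DLS,GT}. They conjectured that there are solutions with $E\to\infty$, and they suggested that chaos lets an oscillator draw energy from the wave while an integrable oscillator loses it.

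This leaves the question of what a \emph{typical} chaotic solution does. Without radiation, the theory of ergodic adiabatic invariants predicts diffusive heating \cite{Ott,Jar,DolF}. We show that radiation reverses this for every $\epsilon\neq0$, however strong the wave is. At a large speed $v$, the signal $f(q(t))$ resembles a white noise of intensity $\sigma^2/v$. The incident wave therefore makes $h$ diffuse, with variance of order $1/v$ per unit time. But white noise also radiates, with power of the same order $1/v$. The result is a negative drift, and the ratio of diffusion to drift is a temperature from which $v$, $\sigma$ and $\epsilon$ cancel. Chaos is in fact what makes the loss of energy fast.\footnote{For comparison, let $M$ be a circle and let $\rho$ be smooth. Then $\ddot Q=S-\epsilon^2\|\rho\|^2f$ with $S,\dot S$ bounded. If $F_1'=f$ and $F_2'=F_1$ with $F_1,F_2$ periodic, the derivative of $h-\dot QF_1/\dot q+(SF_2-\frac12\epsilon^2\|\rho\|^2F_1^2)/\dot q^2$ is $O(\dot q^{-2})$. So during the cooling time of Theorem \ref{cooling}, this integrable oscillator loses only a fraction $O(1/v_0)$ of its energy.}

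The closest rigorous results we know concern finite-dimensional conservative systems. Escaping sets of zero measure and full dimension were found in Fermi--Ulam models with one degree of freedom \cite{DS,DSD}. Dolgopyat and Liverani \cite{DL} derived a diffusion for the energies of weakly coupled geodesic flows. For the suppression of Fermi acceleration by phenomenological dissipation, treated in a decorrelated-impact approximation, see \cite{Leo}. In (\ref{ham}) the dissipation has to be derived from the dynamics, and the memory in (\ref{memory}) is very long on the time scale of the chaotic motion.

The oscillators of \cite{TWZ} are only assumed to have a heteroclinic cycle. This says nothing about typical orbits, and billiard-like potentials can have elliptic islands \cite{TRK}. We use a different notion of chaos: \emph{the geodesic flow $g^s$ on the unit tangent bundle $SM$ is assumed to be Anosov.} This covers all negatively curved manifolds, and also the flattened surfaces that approximate dispersing billiards with finite horizon \cite{Kou}. Let $X$ be the generator of $g^s$, let $E^u$ and $E^{cs}=E^s\oplus\R X$ be its invariant bundles, and let $\mu$ be the normalised Liouville measure. We use three known facts.
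\begin{enumerate}
\item[(A1)] The fibres $S_qM$ are transverse to $E^{cs}$ \cite{Kl}.
\item[(A2)] For some $c_0>0$, $|\mu(\varphi_1\cdot\varphi_2\circ g^s)-\mu(\varphi_1)\mu(\varphi_2)|\le Ce^{-c_0|s|}\|\varphi_1\|_{C^1}\|\varphi_2\|_{C^1}$ \cite{Liv}.
\item[(A3)] The number $\sigma^2=\int_{\R}\mu(f\cdot f\circ g^s)\,ds$ is positive. Indeed, $\sigma=0$ only if $f$ is a coboundary \cite{Rat}, and a function on $M$ with zero integral over every closed geodesic is zero \cite{DSh}.
\end{enumerate}
Define
\begin{equation}\label{constants}
\gamma=\frac12\epsilon^2\sigma^2\|\rho\|^2,\qquad \Theta=\frac{A^2\omega^2}{2\|\rho\|^2}.
\end{equation}
Thus $\Theta$ is the time average of $\langle\rho/\|\rho\|,\partial_tu_0\rangle^2$. It is the kinetic temperature of the one field mode to which the oscillator is coupled.

\begin{theorem}\label{noescape}
There is a constant $E_*$ such that $\liminf_{t\to\infty}E(t)\le E_*$ for almost every initial condition in $TM\times\HH$. This holds for the product of Lebesgue measure on $TM$ with any Borel probability measure on $\HH$ that is quasi-invariant under translations by a dense linear subspace, for example any non-degenerate Gaussian measure. The exceptional set is also meagre.
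\end{theorem}

In the next two theorems the initial field and the point $q(0)$ are arbitrary and fixed. The initial velocity has length $v_0$ and a uniformly distributed direction, whose law is denoted by $\PP$. Let $\tau=\inf\{t:h(t)\le h_*\}$, where $h_*$ is a sufficiently large constant independent of $v_0$.

\begin{theorem}\label{cooling}
The time $\tau$ is almost surely finite. As $v_0\to\infty$,
\[
\frac{3\gamma\tau}{v_0^3}\to1,\qquad \frac1{v_0^3}\sup_{t\le\tau}\Bigl||\dot q(t)|^3-v_0^3+3\gamma t\Bigr|\to0
\]
in probability. Moreover, the process $h(v_0s)-h(0)$ converges in law in $C[0,\infty)$ to
\[
\Xi_s=-\gamma s+\sqrt{2\gamma\Theta}\,W_s,
\]
where $W$ is a standard Brownian motion.
\end{theorem}

\begin{theorem}\label{boltzmann}
Let $A\ne0$, and let $v_0$ be fixed and sufficiently large. Then
\[
\lim_{H\to\infty}\frac1H\log\PP\Bigl(\sup_{t\le\tau}h(t)\ge H\Bigr)=-\frac1\Theta .
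\]
The null set of directions for which $\tau=\infty$ and $E(t)\to\infty$ has the full Hausdorff dimension $d-1$.
\end{theorem}

Theorem \ref{boltzmann} says how rare the solutions of the kind constructed in \cite{TWZ} are. We make no claim about the motion below $h_*$. In particular, repeated excursions to high energy are not excluded.

In Section \ref{fronts} we show that a sphere of initial directions evolves into an expanding front of bounded geometry, in spite of the memory. In Section \ref{drift} we compute the moments of the energy increments on such fronts. These sections adapt the method of standard pairs and the linear response estimates of \cite{Dol,GL,DL}. Theorems \ref{noescape} and \ref{cooling} are proved in Section \ref{typical}, and Theorem \ref{boltzmann} in Section \ref{rare}.

\section{An invariant class of fronts}\label{fronts}

Let $\Sigma=S^{d-1}$, with uniform probability $\PP$ and expectation $\E$. Fix a smooth metric on $SM$. A \emph{front} is a smooth immersion $x:\Sigma\to SM$. We use the induced metric and connection on $\Sigma$, and identify a vector $\xi$ with $dx(\xi)$. We write $\perp$ for the normal component, $\II$ for the second fundamental form, and $J$ for the density of $\PP$ with respect to the induced volume.

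A collection of fronts is \emph{regular} if their tangent planes lie in one compact set of planes transverse to $E^{cs}$, and $|\II|$ and $|\nabla\log J|$ are uniformly bounded. For a moving front $x_t$, a subscript $t$ refers to the metric induced by $x_t$. For a function $F$ on $\Sigma$ we put $[F]_t=|\nabla F|_t+|\nabla^2F|_t$.

\begin{lemma}\label{geometry}
Let $x_0$ belong to a given regular collection. There are $\delta,\lambda,C>0$ with the following property. Suppose that the fronts $x_t$, $0\le t\le T$, move with a velocity $Z=\partial_tx_t$ such that
\begin{equation}\label{close}
|v^{-1}Z-X|+|v^{-1}\nabla Z-\nabla(X\circ x_t)|_t+|v^{-1}\nabla^2Z-\nabla^2(X\circ x_t)|_t\le\delta
\end{equation}
for a continuous function $v(t,y)>0$. Then the $x_t$ form a regular collection, with bounds independent of $T$, $Z$ and $v$. At each $y\in\Sigma$, for $t'\le t$,
\begin{equation}\label{transport}
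|\xi|_{t'}\le Ce^{-\lambda(s-s')}|\xi|_t,\qquad [F]_t\le Ce^{-\lambda(s-s')}[F]_{t'},
\end{equation}
where $s=\int_0^tv$ and $s'=\int_0^{t'}v$. Normal vectors that solve
\begin{equation}\label{normal}
(\nabla_s\nu)^\perp=(\nabla_\nu X)^\perp
\end{equation}
satisfy $|\nu(s)|\le Ce^{\lambda(s-s')}|\nu(s')|$. If $Z=X$ and $v=1$, they satisfy $|\nu(s)|\le C|\nu(s')|$.
\end{lemma}

\begin{proof}
Fix $y$ and use $s$ as time. The point $x_t(y)$ moves with velocity $X+O(\delta)$. Tangent vectors solve $\nabla_s\xi=\nabla_\xi X+B\xi$ with $|B|\le\delta$. Extend $B$ by zero on normal vectors. Then (\ref{normal}) is the equation induced on the quotient by the tangent plane.

Under $Dg^s$, a compact set of planes transverse to $E^{cs}$ converges uniformly to $E^u$. The quotients by these planes are uniformly isomorphic to $E^{cs}$, on which $Dg^s$ is bounded for $s\ge0$. This proves the last assertion. Now take a small closed neighbourhood $\mathcal U$ of $E^u$ in the Grassmann bundle, a small $\lambda$, and a large $s_0$. The map $Dg^{s_0}$ sends the initial planes and $\mathcal U$ into the interior of $\mathcal U$. It expands these planes by at least $2e^{\lambda s_0}$, and has norm at most $\frac12e^{\lambda s_0}$ on the quotients. For small $\delta$ these properties persist, without the factors $2$ and $\frac12$. Iterating, we obtain uniform transversality, the first bound in (\ref{transport}), and the bound for (\ref{normal}).

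For a fixed $\xi\in T_y\Sigma$, commuting derivatives gives
\[
(\nabla_t\II(\xi,\xi))^\perp=(\nabla^2Z(\xi,\xi)+\mathrm{Rm}(Z,\xi)\xi)^\perp,
\]
where $\mathrm{Rm}$ is the curvature of $SM$. Also $\nabla^2(X\circ x_t)(\xi,\xi)=\nabla_{\II(\xi,\xi)}X+O(|\xi|_t^2)$. So $\II(\xi,\xi)$ solves (\ref{normal}) with an additional term $O(|\xi|_t^2)$. By variation of constants,
\[
|\II(\xi,\xi)|\le Ce^{\lambda s}|\xi|_0^2+C\int_0^se^{\lambda(s-s')}|\xi|_{t'}^2\,ds'\le C|\xi|_t^2 .
\]

It follows that $|\nabla Z|_t+|\nabla^2Z|_t\le Cv$. Hence the induced metric $\mathfrak g$ satisfies $|\nabla\partial_t\mathfrak g|_t\le Cv$, and its connection $\Gamma$ satisfies $|\partial_t\Gamma|_t\le Cv$. Since $\partial_t\log J=-\frac12\operatorname{tr}\partial_t\mathfrak g$, we get
\[
|\nabla\log J|_t\le C+C\int_0^se^{-\lambda(s-s')}ds'\le C.
\]
Finally, the Hessians of $F$ at times $t$ and $t'$ differ by the integral of $dF(\partial_t\Gamma)$. At time $t$ this difference has norm at most
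\[
C|\nabla F|_{t'}\int_{s'}^se^{-\lambda(s''-s')}e^{-2\lambda(s-s'')}ds''\le Ce^{-\lambda(s-s')}|\nabla F|_{t'} .
\]
This proves the second bound in (\ref{transport}).
\end{proof}

System (\ref{motion}) need not be hyperbolic at low energy, so we modify it there. Fix a smooth non-decreasing function $\vartheta$ with $\vartheta(e)=1$ for $e\le0$ and $\vartheta(e)=\sqrt{2e}$ for $e\ge1$. For a large $v_*$, put $v(e)=v_*\vartheta(e/v_*^2)$. Then
\begin{equation}\label{speed}
v\ge v_*,\qquad|v'|\le C/v,\qquad|v''|\le C/v^3 .
\end{equation}
The \emph{modified system}, for $x\in SM$ and $e\in\R$, consists of (\ref{memory}) and
\begin{equation}\label{modified}
\dot x=vX+v^{-1}(Y_V+QY_f),\qquad\dot e=-v\,(XV+Q\,Xf),\qquad v=v(e).
\end{equation}
Here $Y_V$ is the vertical vector field given by the component of $-\nabla V$ orthogonal to the velocity, and $Y_f$ is defined in the same way. As long as $e\ge v_*^2$, this is exactly (\ref{motion}), with $x=(q,\dot q/|\dot q|)$ and $e=\frac12|\dot q|^2$. For all $e$, the function $h=e+V+Qf$ satisfies
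\begin{equation}\label{balance}
\dot h=\dot Qf,\qquad\dot Q(t)=\dot b(t)-\epsilon^2\int_0^tG'(t-t')f(x_{t'})\,dt' .
\end{equation}

Fix a number $b_*$. A family of solutions of the modified system that depends smoothly on $y\in\Sigma$ is \emph{admissible} if:
\begin{itemize}
\item $x_0$ lies in a fixed small $C^2$-neighbourhood of the set of isometries from $\Sigma$ onto the fibres $S_qM$;
\item $|b(t,y)|+|\dot b(t,y)|\le b_*$ for $t\ge0$;
\item the first and second $y$-derivatives of $h(0,y)$, $b(t,y)$ and $\dot b(t,y)$ are bounded by $1/v(e(0,y))$.
\end{itemize}
By (A1), the initial fronts form a regular collection. The families in Theorems \ref{cooling} and \ref{boltzmann} are admissible, with $b_*$ independent of $v_0$. We call them \emph{basic}; for them $b$ is one fixed function of the form (\ref{forcing}).

From now on, $C$ and $c$ are positive constants that depend only on the system and on $b_*$. In particular, they do not depend on $v_*$, on time or on the family. We have $|Q|+|\dot Q|+|\dot h|+|h-e|\le C$.

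\begin{lemma}\label{invariance}
If $v_*$ is large enough, every admissible family satisfies (\ref{close}) for all $t\ge0$, with $v=v(e)$. Moreover,
\begin{equation}\label{flat}
[Q(t)]_t+[\dot Q(t)]_t+[h(t)]_t+[v(t)]_t\le C/v(t).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the $x_t$ are fronts satisfying (\ref{close}) on $[0,T]$. By (\ref{speed}) and (\ref{modified}), $|d\log v/ds|\le Cv_*^{-2}\le\lambda/2$. Therefore
\[
\frac{e^{-\lambda s}}{v(0)}+\int_0^te^{-\lambda(s-s')}dt'\le\frac C{v(t)} .
\]
Lemma \ref{geometry} gives $[f(x_{t'})]_{t'}\le C$. Applying (\ref{transport}) to each term in the formulas for $Q$ and $\dot Q$, we obtain their bounds in (\ref{flat}). The bound for $h$ follows in the same way from $h(t)=h(0)+\int_0^t\dot Qf$. Then $e=h-V-Qf$ satisfies $[e]_t\le C$, and (\ref{speed}) gives the bound for $v$.

Substituting these bounds into (\ref{modified}), we see that the left-hand side of (\ref{close}) is at most $Cv_*^{-2}<\delta/2$. At $t=0$ the same estimate follows directly from admissibility. The first bound in (\ref{transport}) prevents the immersion from degenerating. By continuity, the estimates hold for all $t$.
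\end{proof}

\section{Equidistribution and the energy drift}\label{drift}

For a Lipschitz function $\psi$ on a front, put $\|\psi\|=\E(|\psi|+|\nabla\psi|)$. By (\ref{transport}), $\|\psi\|_t\le C\|\psi\|_{t'}$ for $t'\le t$.

The drift we want to detect has size $1/v$, and the perturbation of the geodesic flow has size $v^{-2}$. Gronwall's inequality alone would give equidistribution only up to a small power of $v^{-2}$, which is not enough. We use (\ref{response}) below instead.

\begin{lemma}\label{unperturbed}
Let $x$ belong to a regular collection, let $Y$ be a smooth vector field along $x$, and let $\|\varphi\|_{C^1(SM)}\le1$. Then, for $r\ge0$,
\begin{align}
|\E[\psi\,d(\varphi\circ g^r)(Y)]|&\le C(1+r)\|\psi\|\sup_{\operatorname{supp}\psi}(|Y|+|\nabla Y|),\label{response}\\
|\E[\psi\,\varphi(g^rx)]-\mu(\varphi)\E\psi|&\le Ce^{-cr}\|\psi\|.\label{equi0}
\end{align}
The constants depend on the collection.
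\end{lemma}

\begin{proof}
Lemma \ref{geometry} applies to $x_r=g^r\circ x$. We may assume that $|Y|+|\nabla Y|\le1$ on $\operatorname{supp}\psi$, and we work on that set. Write $Dg^rY=\nu_r+dx_r(T_r)$, where $\nu_r$ is normal and $T_r$ is a vector field on $\Sigma$. Then $\nu$ solves (\ref{normal}), so $|\nu|\le C$. Differentiating the decomposition and the identity $\langle\nu,\xi\rangle=0$, we find that for tangent $\xi$
\begin{equation}\label{tangent}
\langle\nabla_r\nu,\xi\rangle=-\langle\nu,\nabla_\xi X\rangle,\qquad
\langle\partial_rT,\xi\rangle=\langle\nabla_\nu X,\xi\rangle+\langle\nu,\nabla_\xi X\rangle .
\end{equation}

Thus $\nabla_r\nu=\mathcal B\nu$, where $\mathcal B=\Pi\nabla X-(1-\Pi)(\nabla X)^*$ and $\Pi$ is the normal projection. As $\II$ is bounded, so is $|\nabla\mathcal B|_r$. Hence $\nabla_r\nabla_\xi\nu=\mathcal B\nabla_\xi\nu+O(|\xi|_r)$. The tangent part of $\nabla_\xi\nu$ is $O(|\xi|_r)$, again because $\II$ is bounded. Its normal part therefore solves (\ref{normal}) with an additional term $O(|\xi|_r)$, and is at most
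\[
C|\xi|_0+C\int_0^r|\xi|_{r'}\,dr'\le C|\xi|_r .
\]
So $|\nabla\nu|_r\le C$, and (\ref{tangent}) gives $|\partial_rT|_r+|\nabla\partial_rT|_r\le C$. The same bound holds for $T_0$ at $r=0$.

Let $\Div$ be the divergence with respect to the fixed measure $\PP$. Integration by parts gives
\[
\E[\psi\,d(\varphi\circ g^r)(Y)]=\E[\psi\,d\varphi(\nu_r)]-\E\Bigl[\varphi(x_r)\Bigl(\Div(\psi T_0)+\int_0^r\Div(\psi\,\partial_{r'}T)\,dr'\Bigr)\Bigr].
\]
Compute the divergence under the integral in the metric of time $r'$. Since $|\nabla\log J|_{r'}\le C$, it is at most $C(|\psi|+|\nabla\psi|_0)$, and the same holds for $\Div(\psi T_0)$. This proves (\ref{response}).

For (\ref{equi0}) we use the usual thickening argument. Embed $SM$ in some $\R^N$, with a smooth retraction $\pi$ of a neighbourhood onto $SM$. The fronts $\pi(x+z)$, $|z|\le\theta_0$, form a regular collection if $\theta_0$ is small. By (\ref{response}), replacing $x$ with $\pi(x+z)$ changes $\E[\psi\varphi(g^rx)]$ by at most $C(1+r)|z|\,\|\psi\|$. Average over $z$ with a smooth bump of radius $\theta\le\theta_0$. The result has the form $\mu(\varphi_1\cdot\varphi\circ g^r)$, where $\mu(\varphi_1)=\E\psi$ and $\|\varphi_1\|_{C^1}\le C\theta^{-N-1}\E|\psi|$. Now apply (A2) and take $\theta=\theta_0e^{-c_0r/(N+2)}$.
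\end{proof}

We return to an admissible family and consider a block of time $[t,t+L]$, $L\ge1$. Dependence of constants on $L$ is always indicated.

\begin{lemma}\label{equi}
Let $\psi$ be supported where $|h(t)-n|\le1$, and put $w=v(n)$. For $t\le t_1\le t_2\le t+L$,
\[
|\E[\psi\varphi(x_{t_2})]-\mu(\varphi)\E\psi|\le\bigl(Ce^{-cw(t_2-t_1)}+C_Lw^{-3/2}\bigr)\|\varphi\|_{C^1}\|\psi\|_{t_1}.
\]
\end{lemma}

\begin{proof}
On $\operatorname{supp}\psi$ we have $|v^2-w^2|\le CL$ throughout the block. By (\ref{flat}), the field $Y=\dot x/w-X$ then satisfies $|Y|+|\nabla Y|\le C_Lw^{-2}$. Put $r=\min\{w(t_2-t_1),\,2c^{-1}\log w\}$ and $t'=t_2-r/w$. We have
\[
\varphi(x_{t_2})-\varphi(g^rx_{t'})=\int_0^rd(\varphi\circ g^{r-s})(Y_{t'+s/w})\,ds .
\]
By (\ref{response}), this difference contributes at most $C_Lw^{-2}(1+r)^2\|\varphi\|_{C^1}\|\psi\|_{t_1}$. It remains to apply (\ref{equi0}) to the front $x_{t'}$.
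\end{proof}

The next lemma is the main estimate. In it, $o(1)$ tends to zero as $w\to\infty$ with $L$ fixed, uniformly in $t$, $\psi$, $v_*$ and the family. In (\ref{m2sharp}) it may also depend on the function $b$.

\begin{lemma}\label{moments}
Put $\Delta=h(t+L)-h(t)$ and $\bar v=v(h(t))$. If $\psi\ge0$ is Lipschitz and supported where $\bar v\ge w$, then
\begin{align}
|\E[\psi(\bar v\Delta+\gamma L)]|&\le(C+o(1))\|\psi\|_t,\label{m1}\\
\E[\psi\bar v\Delta^2]&\le(CL+o(1))\|\psi\|_t,\label{m2}\\
\E[\psi\bar v|h(t')-h(t)|^3]&\le o(1)\|\psi\|_t\qquad(t\le t'\le t+L).\label{m3}
\end{align}
For basic families there is a function $\eta$, depending on $b$, such that $\eta(L)\to0$ as $L\to\infty$ and
\begin{equation}\label{m2sharp}
|\E[\psi(\bar v\Delta^2-2\gamma\Theta L)]|\le(L\eta(L)+o(1))\|\psi\|_t .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla h(t)|_t\le C$, a partition of unity in the variable $h(t)$ splits $\psi$ into pieces whose norms add up to at most $C\|\psi\|_t$. So we may assume that $\psi$ and $w$ are as in Lemma \ref{equi}, and that $\|\psi\|_t=1$. We may replace $\bar v$ with $w$, because $|\bar v-w|\le C/w$ and $|\Delta|\le CL$.

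Write $f_i=f(x_{t_i})$, where $t\le t_1\le t_2\le\dots\le t+L$. All integrals in these variables are taken over this ordered region. By (\ref{balance}), $\Delta=\Delta_1-\Delta_2$, where
\[
\Delta_1=\int a(t_1)f_1\,dt_1,\qquad\Delta_2=\epsilon^2\iint G'(t_2-t_1)f_1f_2\,dt_1dt_2,
\]
\[
a(t_1)=\dot b(t_1)-\epsilon^2\int_0^tG'(t_1-t')f(x_{t'})\,dt' .
\]
The whole past enters through $a$. As in the proof of Lemma \ref{invariance}, $|a|+|\nabla a|_t\le C$. Let $\chi$ denote the product of $\psi$ with at most four factors of the form $a(t_i)$ or $G'(t_j-t_i)$. Then $\|\chi\|_t\le C$.

Put $\alpha(\theta)=Ce^{-cw\theta}+C_Lw^{-3/2}$, and note that $w\int_0^L\alpha\le C+o(1)$. Apply Lemma \ref{equi} to the last factor $f_i$, with the earlier factors included in the weight. Since $\mu(f)=0$, we get
\begin{equation}\label{gap}
|\E[\chi f_1\cdots f_i]|\le\alpha(t_i-t_{i-1}),\qquad1\le i\le4,\quad t_0=t.
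\end{equation}
In particular,
\begin{equation}\label{first}
w|\E[\psi\Delta_1]|\le C+o(1),\qquad w\E[\psi\Delta_1^2]\le CL+o(1).
\end{equation}

Fix a large $K$. If $r=w(t_{i+1}-t_i)\le K$, Gronwall's inequality gives
\begin{equation}\label{pair}
f_if_{i+1}=\varphi_r(x_{t_i})+O_{K,L}(w^{-2}),\qquad\varphi_r=f\cdot f\circ g^r .
\end{equation}
Consider $w\iint\E[\chi f_1f_2]$. By (\ref{gap}), the region $w(t_2-t_1)>K$ contributes at most $CLe^{-cK}+o(1)$. In the remaining region, (\ref{pair}) and Lemma \ref{equi} give
\[
\E[\chi f_1f_2]=\mu(\varphi_r)\E\chi+O_{K,L}(\alpha(t_1-t)).
\]
Let $w\to\infty$ and then $K\to\infty$. If $\chi/\psi$ is equicontinuous in $(t_1,t_2)$, we conclude that
\begin{equation}\label{greenkubo}
w\iint\E[\chi f_1f_2]\,dt_1dt_2=\frac{\sigma^2}2\int\E\chi(t_1,t_1)\,dt_1+o(1).
\end{equation}
With $\chi=\psi G'(t_2-t_1)$ this yields
\[
w\E[\psi\Delta_2]=\tfrac12\epsilon^2\sigma^2G'(0)L\,\E\psi+o(1)=\gamma L\,\E\psi+o(1).
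\]
Together with (\ref{first}), this proves (\ref{m1}).

Next consider $w\int|\E[\chi f_1f_2f_3f_4]|\,dt_1\cdots dt_4$. The region $w(t_4-t_3)>K$ contributes at most $CL^3e^{-cK}+o(1)$. In the remaining region, use (\ref{pair}) and Lemma \ref{equi} to replace $f_3f_4$ with the constant $\mu(\varphi_r)$, and then use (\ref{gap}) with $i=2$. This bounds the integrand by $C_{K,L}(\alpha(t_3-t_2)+\alpha(t_2-t_1))$. As $t_4$ ranges over an interval of length at most $K/w$, this region contributes $o(1)$. Since $K$ is arbitrary,
\begin{equation}\label{fourth}
w\E[\psi(\Delta_1^4+\Delta_2^2)]=o(1).
\end{equation}
Estimates (\ref{first}) and (\ref{fourth}) hold equally for the shorter block $[t,t']$. Now (\ref{m2}) and (\ref{m3}) follow from the Cauchy--Schwarz inequality and the bound $|\Delta_2|\le CL$.

For a basic family, $\dot b$ is uniformly continuous. As $G'\in L^1$, the functions $a$ are equicontinuous in time. By (\ref{greenkubo}) and (\ref{fourth}),
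\[
w\E[\psi\Delta^2]=\sigma^2\,\E\Bigl[\psi\int a(t_1)^2dt_1\Bigr]+o(1).
\]
Moreover,
\[
|a(t_1)-\epsilon A\omega\cos\omega t_1|\le\sup_{t'\ge t_1-t}|\dot b(t')-\epsilon A\omega\cos\omega t'|+C\int_{t_1-t}^\infty|G'|,
\]
and the right-hand side tends to zero as $t_1-t\to\infty$. So $L^{-1}\int a^2\to\frac12\epsilon^2A^2\omega^2$ as $L\to\infty$, uniformly in $t$ and $y$. Since $\frac12\sigma^2\epsilon^2A^2\omega^2=2\gamma\Theta$, we obtain (\ref{m2sharp}).
\end{proof}

\section{Cooling of typical solutions}\label{typical}

Fix a large $L_0$, and then take $v_*$ large in terms of $L_0$. Choose $h_*$ so that $h\ge h_*$ implies $e\ge v_*^2$. These numbers depend only on the system and on $b_*$. The original and the modified solutions coincide up to the time $\tau$. Given $t_0$ and $L$, we write
\[
t_j=t_0+jL,\qquad h_j=h(t_j),\qquad v_j=v(h_j),\qquad\Delta_j=h_{j+1}-h_j .
\]
The symbol $v_0$ on its own still denotes the initial speed. Primed constants may depend on the family.

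\begin{lemma}\label{descent}
Every admissible family of the modified system satisfies $\PP(h(t)\ge0)\le C'e^{-c'\sqrt t}$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $L=L_0$. Let $0<\beta\le1$ be so small that $\beta|\Delta_j|\le1$. Then $e^{\beta\Delta_j}-1\le\beta\Delta_j+\beta^2\Delta_j^2$. By (\ref{flat}), the weight $\psi=e^{\beta h_j}/v_j$ satisfies $\|\psi\|_{t_j}\le2\E\psi$. So (\ref{m1}) and (\ref{m2}) give, after decreasing $\beta$ if necessary,
\[
\E e^{\beta h_{j+1}}-\E e^{\beta h_j}\le\beta(-\gamma L_0+C+C\beta L_0)\E\psi\le-\tfrac12\beta\gamma L_0\,\E[e^{\beta h_j}/v_j].
\]
Since $|\dot h|\le C$, we have $v_j\le C'\sqrt{j+1}$. Hence $\E e^{\beta h_j}\le C'e^{-c'\sqrt j}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noescape}]
Restart a solution of (\ref{motion}) at an integer time $n$. Then (\ref{memory}) holds with $b$ replaced by
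\[
b_n(t)=b(n+t)-\epsilon^2\int_0^nG(n+t-t')f(q(t'))\,dt' .
\]
By the analogue of (\ref{forcing}), $b_n$ is a continuous affine function of the field at time $n$, with values in the space of bounded $C^1$ functions with bounded derivative. The contribution of $u_1$ to $b$ decays. So there is $b_*$, depending only on the system, such that every solution satisfies
\begin{equation}\label{bn}
\sup_{t\ge0}(|b_n|+|\dot b_n|)\le b_*-1
\end{equation}
for all large $n$. Use this $b_*$, and choose $E_*$ so that $E\ge E_*$ implies $h\ge h_*$.

Let $S_n$ be the closed set of initial conditions for which (\ref{bn}) holds and $E(t)\ge E_*$ for all $t\ge n$. The exceptional set lies in $\bigcup_nS_n$. It suffices to prove that each $S_n$ is null. It is then also nowhere dense, because a non-degenerate Gaussian measure has full support.

Take $z\in S_n$. Rotating the velocity in the state $\Phi_n(z)$ produces a sphere of states $\Sigma\to TM\times\HH$. Every smooth sphere that is sufficiently $C^2$-close to it generates an admissible family. By Lemma \ref{descent}, almost no point of such a sphere lies in $\Phi_n(S_n)$. Pulling back by $\Phi_n$, we get a sphere $(\zeta(y),{\bf u}(y))\in TM\times\HH$ that passes through $z$ at some $y_0$. Every smooth sphere $C^2$-close to it meets $S_n$ in a null set of parameters $y$.

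Let $\HH_0$ be the dense subspace of allowed translations. The function ${\bf u}$ and its first two derivatives have compact ranges. So there is an orthogonal projection $P$ onto a finite-dimensional subspace of $\HH_0$ such that ${\bf u}(y_0)+P({\bf u}(y)-{\bf u}(y_0))$ is as $C^2$-close to ${\bf u}(y)$ as we wish. In a chart on $TM$, and for $y$ in a small neighbourhood $\Sigma_0$ of $y_0$, put
\[
\ell(y)=\bigl(\zeta(y)-\zeta(y_0),\,P({\bf u}(y)-{\bf u}(y_0))\bigr).
\]
Let $z'$ belong to a small neighbourhood $\mathcal O$ of $z$. The disc $z'+\ell(y)$ extends to one of the nearby spheres above: it is enough to cut off the translation in $TM$ outside $\Sigma_0$. Hence $z'+\ell(y)\notin S_n$ for almost every $y\in\Sigma_0$.

By Fubini's theorem, there are points $y$ arbitrarily close to $y_0$ such that $z'+\ell(y)\notin S_n$ for almost every $z'\in\mathcal O$. By quasi-invariance, $S_n$ is null in $\mathcal O+\ell(y)$, which is a neighbourhood of $z$. Countably many such neighbourhoods cover $S_n$.
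\end{proof}

For the limit theorems we need a filtration. We obtain one by observing the energy increments with an artificial noise, which does not act on the dynamics. Let $y$ have the law $\psi\PP$, where $\psi\ge0$ is Lipschitz and $\E\psi=1$. Let $\zeta_0,\zeta_1,\dots$ be independent of $y$ and of each other, with density $\frac12e^{-|\zeta|}$. Denote the joint expectation by $\E^\psi$, and put
\[
O_j=v_j\Delta_j+\zeta_j,\qquad\F_j=\sigma(O_0,\dots,O_{j-1}).
\]
By Bayes' formula, the conditional density of $y$ given $\F_j$ is proportional to
\[
\psi_j(y)=\psi(y)\prod_{i<j}\exp\bigl(-|O_i-v_i(y)\Delta_i(y)|\bigr).
\]
Suppose that the $v_i^2$ are large compared with $L$ on $\operatorname{supp}\psi$. Then (\ref{flat}) gives $|\nabla(v_i\Delta_i)|_{t_{i+1}}\le C$. By (\ref{transport}), the norms of these gradients at time $t_j$ decay geometrically in $j-i$. So, whatever the observed values are,
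\begin{equation}\label{posterior}
\|\psi_j\|_{t_j}\le CK_j\,\E\psi_j,\qquad K_j=\E^\psi\bigl(1+|\nabla\psi|_{t_0}/\psi\bigm|\F_j\bigr).
\end{equation}
Note that $\E^\psi K_j=\|\psi\|_{t_0}$, and that $K_j=1$ if $\psi=1$. Thus Lemma \ref{moments}, applied to $\psi_j$, gives the conditional moments of $O_j$. In particular, if the speeds are large enough in terms of $L$,
\begin{equation}\label{condmean}
\E^\psi(O_j\mid\F_j)=-\gamma L+O(K_j).
\end{equation}
To recover the energy, let $U$ be the primitive of $v(\cdot)$ that equals $\frac13(2h)^{3/2}$ for $h\ge v_*^2$. Taylor's formula gives
\begin{equation}\label{recover}
U(h_j)-U(h_0)=\sum_{i<j}\bigl(O_i-\zeta_i+O(L^2/v_i)\bigr).
\end{equation}

\begin{lemma}\label{brownian}
Consider a sequence of basic families with the same $b$, of times $t_0$, and of weights $\psi\ge0$ with $\E\psi=1$ and $\|\psi\|_{t_0}$ bounded. Suppose that $h(t_0)=\frac12w^2+O(1)$ on $\operatorname{supp}\psi$, where $w\to\infty$. Then, under $\psi\PP$, the process $h(t_0+ws)-h(t_0)$ converges in law to $\Xi_s$.
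\end{lemma}

\begin{proof}
Fix $S$ and consider $s\le S$, so that $j\le Sw/L$. Since $|\dot h|\le C$, we have $v_j=w+O(1)$ on $\operatorname{supp}\psi$. Let $L\to\infty$ so slowly that $L=o(w)$ and all the terms $o(1)$ in Lemma \ref{moments} still tend to zero. By that lemma and (\ref{posterior}),
\begin{align*}
\E^\psi(O_j/w\mid\F_j)&=\frac Lw\bigl(-\gamma+o(1)K_j\bigr),\\
\E^\psi(O_j^2/w^2\mid\F_j)&=\frac Lw\bigl(2\gamma\Theta+o(1)K_j\bigr),\\
\E^\psi(|O_j|^3/w^3\mid\F_j)&=\frac Lw\,o(1)K_j .
\end{align*}
The expectations of the $K_j$ are bounded, so the sums of the absolute errors tend to zero in $L^1$. The third line gives the Lindeberg condition. It also shows that the largest conditional mean tends to zero in probability, and hence so does the sum of the squared conditional means. By the martingale invariance principle \cite{DR}, $w^{-1}\sum_{j<sw/L}O_j$ converges in law to $\Xi_s$.

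The partial sums of the $\zeta_j$ are uniformly $O(\sqrt w)$ in probability. The errors in (\ref{recover}) add up to $O(L)$, and $U(h_j)-U(h_0)=(w+O(1))(h_j-h_0)$. This proves convergence along the times $t_j$.

To control $h$ inside the blocks, fix $\theta>0$ and take a grid of step $\theta$ in $[t_0,t_0+Sw]$. By (\ref{m3}), the probability that $h$ at a given grid point differs by more than $\theta$ from its value at the start of the block is $o(1/w)$. There are $O(w)$ grid points, and between them $h$ changes by at most $C\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cooling}]
The time $\tau$ is almost surely finite by Lemma \ref{descent}. Convergence to $\Xi$ is Lemma \ref{brownian} with $t_0=0$ and $\psi=1$. We keep these choices and put $T_0=v_0^3/(3\gamma)$.

Fix $L\ge L_0$, and use the modified system with $v_*$ large enough for this $L$. For $t\le3T_0$ we have $v\le Cv_0^{3/2}$, so (\ref{m2}) gives $\E O_j^2\le CLv_0^{3/2}$. By Doob's inequality, the martingale $\sum(O_j-\E(O_j\mid\F_j))$ is uniformly $O(v_0^{9/4})$ in probability on this time interval. The partial sums of the $\zeta_j$ are $O(v_0^{3/2})$. Hence (\ref{condmean}) and (\ref{recover}) show that, with probability tending to one,
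\begin{equation}\label{lln}
|U(h(t))-U(h(t'))+\gamma(t-t')|\le\frac CL(t-t')+o(v_0^3)\quad\text{for all }0\le t'\le t\le3T_0 .
\end{equation}

Let $\theta>0$ be small, and put $t_\theta=(1-\theta)T_0$. First use (\ref{lln}) with $C/L\le\theta\gamma/4$. Since $U(h(0))=\gamma T_0+o(v_0^3)$, we get
\[
|U(h(t))-\gamma(T_0-t)|\le\tfrac12\theta\gamma T_0\qquad(t\le t_\theta).
\]
In particular, $h\ge c_\theta v_0^2$ up to time $t_\theta$. On this interval the original solution therefore coincides with the modified ones for both $L$ and $L_0$. Now use (\ref{lln}) with $L=L_0$, for which $C/L_0\le\gamma/2$. For $t_\theta\le t\le3T_0$ it gives
\[
U(h(t))\le2\theta\gamma T_0-\tfrac12\gamma(t-t_\theta).
\]
So $t_\theta\le\tau\le t_\theta+4\theta T_0$, and $0\le U(h)\le2\theta\gamma T_0$ on $[t_\theta,\tau]$. Finally, $3U(h)=|\dot q|^3+O(|\dot q|)$ for $t\le\tau$. As $\theta$ is arbitrary, the theorem follows.
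\end{proof}

\section{The probability of energy growth}\label{rare}

We now prove Theorem \ref{boltzmann}. The family is basic and $\Theta>0$.

\subsubsection*{The upper bound}
Fix $0<\beta<1/\Theta$; primed constants may now also depend on $\beta$. Let $\chi$ be a smooth cut-off that vanishes below a level $H_1$ and equals $1$ above $H_1+1$. For large $H_1$, the weight $\psi=\chi(h_j)e^{\beta h_j}/v_j$ satisfies $\|\psi\|_{t_j}\le2\E\psi+C'$. Expand $e^{\beta\Delta_j}$ to second order and use (\ref{m1}), (\ref{m3}) and (\ref{m2sharp}). We obtain
\[
\E[\psi v_j(e^{\beta\Delta_j}-1)]\le-\beta\gamma L(1-\beta\Theta)\E\psi+\bigl(C\beta+\beta^2L\eta(L)+o(1)\bigr)\|\psi\|_{t_j}.
\]
Choose $L$ large and then $H_1$ large. The right-hand side is then at most $C'$. The part of $\Sigma$ removed by the cut-off also contributes at most $C'$. Thus $\E e^{\beta h_{j+1}}\le\E e^{\beta h_j}+C'$, and $\E e^{\beta h_j}\le C'(j+1)$. Combining this with Lemma \ref{descent}, we get
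\[
\PP\Bigl(\sup_{t\le\tau}h\ge H\Bigr)\le\PP(\tau>H^3)+\PP\Bigl(\max_{t\le H^3}h\ge H\Bigr)\le C'e^{-c'H^{3/2}}+C'H^6e^{-\beta H}.
\]
Letting $\beta\to1/\Theta$ gives the upper bound.

\subsubsection*{The lower bound and the dimension}
Both statements come from repeatedly selecting the parts of a front that gain energy. For Fermi--Ulam models this way of obtaining full dimension is used in \cite{DS,DSD}.

Fix a small $r_0$. Since $\II$ and $\nabla\log J$ are bounded, a ball of radius $r\le3r_0$ around $y$, in the metric of time $t$, has $\PP$-measure comparable to $J(t,y)r^{d-1}$. A \emph{cell} at time $t$ is a closed ball $D$ of radius $r_0$ in this metric. Its energy $h_D$ is the value of $h(t)$ at the centre. By (\ref{transport}) and (\ref{flat}), we may assume that each $h(t')$ with $t'\le t$ varies by at most $\frac12$ on $D$.

For $R\ge1$, let $P(R)>0$ be the probability that $\Xi_{R/\gamma}>R+1$ and that $\Xi>-R$ on $[0,R/\gamma]$. The variable $\Xi_{R/\gamma}$ is Gaussian with mean $-R$ and variance $2\Theta R$. Given that it exceeds $R+1$, the reflection principle bounds the probability of reaching $-R$ by $e^{-2R/\Theta}$. Hence
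\begin{equation}\label{PR}
P(R)=e^{-R/\Theta+o(R)}\qquad(R\to\infty).
\end{equation}

\begin{lemma}\label{step}
There is $c>0$ such that for every $R\ge1$ there is $H(R)$ with the following property. Every cell $D$ at time $t$ with $h_D\ge H(R)$ contains finitely many disjoint cells $D_i$ at time $t'=t+R\sqrt{2h_D}/\gamma$ such that
\[
h_{D_i}\ge h_D+R,\qquad h>h_*\ \text{ on }[t,t']\times D_i,\qquad\sum_i\PP(D_i)\ge cP(R)\PP(D).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the tent function on the concentric ball of radius $r_0/2$, normalised by $\E\psi=1$. Then $\|\psi\|_t\le C$ and $\psi\le C/\PP(D)$. Let $\mathcal Z$ be the set of points of this ball at which $h(t')-h(t)>R+1$ and $h-h(t)>-R$ on $[t,t']$. These are open conditions on the path. So Lemma \ref{brownian} gives $\E[\psi{\bf 1}_{\mathcal Z}]\ge P(R)/2$ for all cells of sufficiently high energy. Thus $\PP(\mathcal Z)\ge cP(R)\PP(D)$.

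Choose a maximal $3r_0$-separated subset of $\mathcal Z$ in the metric of time $t'$, and let $D_i$ be the cells centred at its points. They are disjoint, and by (\ref{transport}) they lie in $D$. The concentric balls of radius $3r_0$ cover $\mathcal Z$, so $\sum\PP(D_i)\ge c\,\PP(\mathcal Z)$. Finally, $h_{D_i}\ge h_D+R$, and $h\ge h_D-R-1>h_*$ on $[t,t']\times D_i$.
\end{proof}

Let $v_0$ be so large that $h(0)\ge H(1)$, and take a cell $D^0$ at time $0$. Fix $R$. Finitely many applications of Lemma \ref{step} with gain $1$ produce a cell $D$ with $h_D\ge H(R)$. Starting from $D$, apply the lemma with gain $R$ to all the cells obtained, $\lceil H/R\rceil$ times in succession. On the resulting cells, $h$ reaches $H$ before the time $\tau$. Hence
\[
\PP\Bigl(\sup_{t\le\tau}h\ge H\Bigr)\ge\PP(D)\,(cP(R))^{\lceil H/R\rceil}.
\]
Let $H\to\infty$ and then $R\to\infty$. Since $c$ does not depend on $R$, (\ref{PR}) gives the lower bound $-1/\Theta$.

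For the dimension, apply Lemma \ref{step} with $R=1$ indefinitely, starting from $D^0$. The cells of generation $n$ have energy at least $n$, so their times are at least $cn^{3/2}$. By (\ref{transport}), their diameters in the round metric are at most $C\exp(-cn^{3/2})$. On the limiting Cantor set, $\tau=\infty$ and $h(t)\to\infty$.

Define a probability measure $\kappa$ on this set by dividing the mass of each cell among its subcells in proportion to $\PP$. For a cell $D$ of generation $n$ we have $\kappa(D)\le C^n\PP(D)/\PP(D^0)$. Given a round ball $B_r$ of small radius $r$, take the first generation $n$ in which all diameters are at most $r$. Then $n=O(|\log r|^{2/3})$, and
\[
\kappa(B_r)\le C^n\PP(B_{2r})/\PP(D^0)\le r^{d-1-o(1)}.
\]
By the mass distribution principle, the Cantor set has Hausdorff dimension $d-1$. This completes the proof of Theorem \ref{boltzmann}. \qed

\begin{thebibliography}{99}\small
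\bibitem{BT} S. Bolotin, D. Treschev, Unbounded growth of energy in nonautonomous Hamiltonian systems, Nonlinearity 12 (1999), 365--388.
\bibitem{DSh} N. Dairbekov, V. Sharafutdinov, Some problems of integral geometry on Anosov manifolds, Ergodic Theory Dynam. Systems 23 (2003), 59--74.
\bibitem{DLS} A. Delshams, R. de la Llave, T. Seara, A geometric approach to the existence of orbits with unbounded energy in generic periodic perturbations by a potential of generic geodesic flows of $\mathbb T^2$, Comm. Math. Phys. 209 (2000), 353--392.
\bibitem{DS} J. De Simoi, Stability and instability results in a model of Fermi acceleration, arXiv:0803.1192.
\bibitem{DSD} J. De Simoi, D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, Chaos 22 (2012), 026124.
\bibitem{Dol} D. Dolgopyat, On differentiability of SRB states for partially hyperbolic systems, Invent. Math. 155 (2004), 389--449.
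\bibitem{DolF} D. Dolgopyat, Fermi acceleration, Contemp. Math. 469 (2008), 149--166.
\bibitem{DL} D. Dolgopyat, C. Liverani, Energy transfer in a fast-slow Hamiltonian system, Comm. Math. Phys. 308 (2011), 201--225.
\bibitem{DR} R. Durrett, S. Resnick, Functional limit theorems for dependent variables, Ann. Probab. 6 (1978), 829--846.
\bibitem{GT} V. Gelfreich, D. Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, Comm. Math. Phys. 283 (2008), 769--794.
\bibitem{GL} S. Gou\"ezel, C. Liverani, Banach spaces adapted to Anosov systems, Ergodic Theory Dynam. Systems 26 (2006), 189--217.
\bibitem{Jar} C. Jarzynski, Energy diffusion in a chaotic adiabatic billiard gas, Phys. Rev. E 48 (1993), 4340.
\bibitem{Kl} W. Klingenberg, Riemannian manifolds with geodesic flow of Anosov type, Ann. of Math. 99 (1974), 1--13.
\bibitem{KSK} A. Komech, H. Spohn, M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, Comm. Partial Differential Equations 22 (1997), 307--335.
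\bibitem{Kou} M. Kourganoff, Anosov geodesic flows, billiards and linkages, Comm. Math. Phys. 344 (2016), 831--856.
\bibitem{Leo} E. D. Leonel, When chaos meets thermodynamics: from Fermi acceleration to thermalisation, arXiv:2610.40221.
\bibitem{Liv} C. Liverani, On contact Anosov flows, Ann. of Math. 159 (2004), 1275--1312.
\bibitem{Ott} E. Ott, Goodness of ergodic adiabatic invariants, Phys. Rev. Lett. 42 (1979), 1628.
\bibitem{Rat} M. Ratner, The central limit theorem for geodesic flows on $n$-dimensional manifolds of negative curvature, Israel J. Math. 16 (1973), 181--197.
\bibitem{Tr} D. Treschev, Oscillator and thermostat, Discrete Contin. Dyn. Syst. 28 (2010), 1693--1712.
\bibitem{TRK} D. Turaev, V. Rom-Kedar, Elliptic islands appearing in near-ergodic flows, Nonlinearity 11 (1998), 575--600.
\bibitem{TWZ} D. Turaev, C. Warner, S. Zelik, Energy growth for a nonlinear oscillator coupled to a monochromatic wave, Regul. Chaotic Dyn. 19 (2014), 513--522.
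\end{thebibliography}

\end{document}
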